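\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Qop}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Tail}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Loss of memory for random maps and the sum of the Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider i.i.d.\ compositions of non-invertible maps of a compact manifold of any dimension, driven by non-degenerate noise. Critical points, discontinuities and negative Lyapunov exponents are allowed. Under an irreducibility condition, which is also necessary, loss of memory in $L^1$ is decided by the sum $\lambda$ of the Lyapunov exponents. If $\lambda>0$, memory is lost exponentially fast, in the quenched and in the annealed sense. If $\lambda<0$, it is not lost. If $\lambda=0$ and the logarithm of the Jacobian is not a coboundary, it is lost, but subexponentially. The sample measures are absolutely continuous exactly when $\lambda>0$. The results apply to unimodal and polynomial interval maps with additive noise, and to random perturbations of topologically mixing $C^2$ maps.
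\end{abstract}

\section{Introduction}

A sequence of maps with transfer operators $L_1,L_2,\dots$ loses memory if
\begin{equation}\label{eq:ml}
\norm{L_n\cdots L_1(f-g)}_{L^1}\longrightarrow0
\end{equation}
for all probability densities $f$ and $g$. This is much stronger than decay of correlations; for instance, it never holds for invertible maps. Quantitative forms of \eqref{eq:ml} are the usual starting point for quenched limit theorems.

For uniformly expanding maps the convergence is exponential \cite{CR07,OSY09}, and a basic question about random compositions is how much of the expansion can be given up. Buzzi \cite{B99} and Stenlund and Sulku \cite{SS14} treated one-dimensional maps for which $\inf_x|T_\xi'(x)|$ exceeds one on average. Cui and Lepp\"anen \cite{CL26} recently showed that, for Lasota--Yorke convex maps, average expansion at the origin is enough. For maps with critical points, quenched rates of mixing have been obtained from random towers. These results concern small perturbations of maps with well-behaved critical orbits \cite{BBM02,Du15}, or circle maps that expand strongly outside a small set \cite{CT23}. Decay of correlations for random diffeomorphisms, where \eqref{eq:ml} is impossible, is studied in \cite{BCG23,DD25,BH26}.

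Other work suggests that only the expansion of volume should matter. Ledrappier and Young \cite{LY88} proved that, for sufficiently random diffeomorphisms, the dimension of the sample measures is the Lyapunov dimension; see \cite{Shu10} for endomorphisms. That dimension is full when the sum of the exponents is non-negative. Tsujii \cite{T05} proved that a physical measure of a generic partially hyperbolic surface endomorphism is absolutely continuous when this sum is positive. In \cite{T23} he obtained quasi-compactness of the transfer operator for an open class of volume expanding maps.

In this paper we show that, for non-degenerate noise, the average rate of volume expansion is the exact criterion. Let $\nu$ be the stationary measure and let
\[
\lambda=\int\E\log|\det DT_\xi(x)|\,d\nu(x)
\]
be the sum of the Lyapunov exponents. Suppose that any two densities can be brought to overlap, as \eqref{eq:ml} requires. We prove the following trichotomy.
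\begin{center}
\begin{tabular}{c|c|c}
&loss of memory&sample measures\\\hline
$\lambda>0$&exponential&absolutely continuous\\
$\lambda=0$&holds, but is subexponential&singular\\
$\lambda<0$&fails&singular
\end{tabular}
\end{center}
There is one exception. When the logarithm of the Jacobian is a coboundary, we rule out an exponential rate but do not decide \eqref{eq:ml}. No splitting, distortion bound or recurrence condition on the critical set is assumed, and the maps need not be continuous. To our knowledge, no necessary and sufficient condition of this kind was known, even for the quadratic family with additive noise. Our hypotheses exclude atomic noise, so the theorem does not contain those of \cite{B99,SS14,CL26}.

The proof for $\lambda>0$ keeps the plan of \cite{CL26}: a height estimate, a coupling over blocks of fixed length, and the contraction of a weighted sum of mass and height. There the height of a density is its value at the origin, and monotonicity bounds the contribution of the other branches by the total mass. We take as height the value of the density \emph{at a typical orbit}, and the noise supplies the corresponding bound. This is the size-biasing method known for multiplicative cascades and branching processes \cite{KP76,LPP95}, applied to the tree of preimages. Our condition on the noise plays the role of transversality in \cite{PS96,T05}.

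Two further ideas are needed. First, the evolved densities have no smoothness and no pointwise lower bound. We couple them by showing that a forward step followed by a backward step has, on average, an absolutely continuous kernel off the diagonal. Second, when $\lambda=0$ the height tends to infinity in probability and this coupling breaks down. We then study the tail $\sigma$-algebra. An entropy argument modelled on \cite{De80,KV83} shows that the dynamics preserves the measure of tail sets, while a concave functional of the density shows that orbits cannot stay in small sets.

Section~2 states the results. Section~3 contains the height estimates and the coupling step, and Section~4 determines when memory is lost exponentially. Section~5 treats the critical case. Section~6 concerns sample measures and the quenched central limit theorem. Section~7 verifies the hypotheses for interval maps and for smooth maps.

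\section{Setting and main results}

Let $X$ be a compact connected Riemannian manifold of dimension $d\ge1$, possibly with boundary, and let $m$ be its normalized volume. A \emph{density} is a probability density with respect to $m$, and $\norm{\cdot}_p$ is the norm of $L^p(m)$. Let $(\Omega,\eta)$ be a standard Borel probability space and let $(\xi,x)\mapsto T_\xi(x)$ be a Borel map from $\Omega\times X$ to $X$. The environment $\omega=(\omega_1,\omega_2,\dots)$ has law $\Pp=\eta^{\otimes\mathbb N}$. We write $\E$ for the expectation over the environment, $\sigma$ for the shift, and $\F_n$ for the $\sigma$-algebra generated by $\omega_1,\dots,\omega_n$. Put
\[
T^n_\omega=T_{\omega_n}\circ\cdots\circ T_{\omega_1},\qquad x_n=T^n_\omega(x),\qquad y_n=T^n_\omega(y).
\]

\noindent\emph{(H1) Branches.}
There are a Borel function $J_\xi(x)\in[0,\infty)$ and a countable Borel partition of $\{(\xi,x):J_\xi(x)>0\}$, with sections $X_{\xi,i}$, such that $T_\xi$ is injective on $X_{\xi,i}$ and
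$m(T_\xi A)=\int_AJ_\xi\,dm$ for all Borel $A\subset X_{\xi,i}$.

\medskip
For $C^1$ maps this holds with $J_\xi=|\det DT_\xi|$. We call $y$ \emph{regular} if $J_\xi(y)>0$. A \emph{partner} of $x$ is a regular point $y\ne x$ with $T_\xi(y)=T_\xi(x)$. For Borel $f\ge0$ we define, at every point,
\[
L_\xi f(z)=\sum_{y\text{ regular},\ T_\xi(y)=z}\frac{f(y)}{J_\xi(y)},
\qquad
R_\xi f(x)=\sum_{y\text{ partner of }x}\frac{f(y)}{J_\xi(y)}.
\]

\noindent\emph{(H2) Non-degenerate noise.}
There are $M\ge1$ and $\alpha\in(0,1)$ such that, for every $x\in X$ and every Borel set $A$,
\begin{align}
\int\bigl(J_\xi(x)^\alpha+J_\xi(x)^{-\alpha}+(R_\xi\one(x))^\alpha\bigr)\,d\eta(\xi)&\le M,\label{eq:a}\\
\eta\{\xi:T_\xi(x)\in A\}&\le Mm(A)^\alpha,\label{eq:b}\\
\eta\{\xi:x\text{ has a partner in }A\}&\le Mm(A)^\alpha.\label{eq:c}
\end{align}

By \eqref{eq:a} and Fubini's theorem, for almost every $\xi$ almost every point is regular. Then $T_\xi$ is nonsingular and $L_\xi$ is its transfer operator. We write $\Lop^n_\omega=L_{\omega_n}\cdots L_{\omega_1}$.

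\medskip
\noindent\emph{(H3) Overlap.}
For any densities $f,g$ there is $n$ such that $\E\norm{\Lop^n_\omega(f-g)}_1<2$.

\medskip
If (H3) fails, some two densities almost surely remain mutually singular forever. So (H3) is necessary for loss of memory.

By \eqref{eq:b}, every stationary measure $\nu$ of the Markov chain $(x_n)$ has a density. We put
\[
\lambda(\nu)=\iint\log J_\xi(x)\,d\eta(\xi)\,d\nu(x).
\]
Under (H3) the stationary measure is unique (Lemma~\ref{lem:chain}), and we write $\lambda=\lambda(\nu)$. We say that $\log J$ is a \emph{coboundary} if $\log J_\xi(x)=\chi(x)-\chi(T_\xi x)$ holds $\eta\times\nu$-almost everywhere for some bounded Borel $\chi$. Finally, with $\norm\psi_{\rm Lip}=\norm\psi_\infty+\operatorname{Lip}(\psi)$, let
\[
D_n(\omega)=\sup\Bigl\{\norm{\Lop^n_\omega\psi}_1:\ \int\psi\,dm=0,\ \norm\psi_{\rm Lip}\le1\Bigr\}.
\]
The sequence $D_n\le1$ is non-increasing. It tends to zero if and only if \eqref{eq:ml} holds along $\omega$ for all densities.

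\begin{theorem}\label{thm:main}
Assume \emph{(H1)--(H3)}.
\begin{enumerate}
\item[\rm(i)] Let $\lambda>0$. For every $p>1$ close enough to $1$ there are $C<\infty$ and $\rho\in(0,1)$ such that
\begin{equation}\label{eq:annealed}
\E\norm{\Lop^n_\omega\psi}_p^p\le C\rho^n\norm\psi_p^p,\qquad n\ge0,
\end{equation}
for all $\psi\in L^p(m)$ with $\int\psi\,dm=0$. For every $q\in[1,\infty)$ there are $c>0$ and $Z\in L^q(\Pp)$ such that, almost surely,
\begin{equation}\label{eq:quenched}
D_n(\omega)\le Z(\omega)e^{-cn},\qquad n\ge0.
\end{equation}
\item[\rm(ii)] Let $\lambda=0$. Then $n^{-1}\log D_n\to0$ almost surely. If $\log J$ is not a coboundary, then $D_n\to0$ almost surely.
\item[\rm(iii)] Let $\lambda<0$. Then $\inf_nD_n>0$ almost surely.
\end{enumerate}
\end{theorem}

The norm in \eqref{eq:annealed} is inside the expectation. The averaged operator does not see the trichotomy: by Lemma~\ref{lem:chain} it mixes exponentially in all three cases.

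For the second result we extend the environment to $\Omega^{\mathbb Z}$. The \emph{sample measures} of a stationary measure $\nu$ are the almost sure weak limits $\mu_\omega=\lim_n(T^n_{\sigma^{-n}\omega})_*\nu$.

\begin{theorem}\label{thm:sample}
Assume \emph{(H1)} and \emph{(H2)}, and let $\nu$ be an ergodic stationary measure. If $\lambda(\nu)>0$, then $\mu_\omega\ll m$ almost surely. If $\lambda(\nu)<0$, or if $\lambda(\nu)=0$ and \emph{(H3)} holds, then $\mu_\omega\perp m$ almost surely.
\end{theorem}

\begin{remark}
Condition \eqref{eq:c} cannot be omitted. Let $T_\xi(x,y)=(kx,g(y))+\xi$ on $\mathbb T^2$, where $\xi$ is uniform and $g$ is a circle diffeomorphism that is not an isometry. Then $\lambda(m)>0$ for large $k$. However, $\int\log|g'|<0$, so Theorem~\ref{thm:sample} applied to the second coordinate shows that the sample measures are singular.
\end{remark}

\section{The coupling argument}

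We assume (H1) and (H2) in Sections 3--6. Put $s_0=\alpha/6$. A stationary density $\phi$ satisfies $t\,m(\phi>t)\le Mm(\phi>t)^\alpha$ by \eqref{eq:b}, so $\phi\in L^{1+s_0}(m)$.

\subsection{Height estimates along an orbit}

Let $f\ge0$ be Borel and integrable. Given $x$ and $\omega$, write
\[
f_k=\Lop^k_\omega f,\qquad r_k=R_{\omega_k}f_{k-1}(x_{k-1}),\qquad J_{k,n}=\prod_{j=k+1}^nJ_{\omega_j}(x_{j-1}).
\]
For each $x$, almost surely all points of its orbit are regular. Then $f_k(x_k)=f_{k-1}(x_{k-1})/J_{k-1,k}+r_k$, and iteration gives
\begin{equation}\label{eq:height}
f_n(x_n)=\frac{f(x)}{J_{0,n}}+\sum_{k=1}^n\frac{r_k}{J_{k,n}}=\frac{f(x)+W_n}{J_{0,n}},
\qquad W_n=\sum_{k=1}^nJ_{0,k}\,r_k.
\end{equation}
The next lemma bounds $r_k$ in terms of the mass of $f$ alone, however concentrated $f_{k-1}$ may be.

\begin{lemma}\label{lem:onestep}
There is $M_1<\infty$ such that, for all $x\in X$, all Borel $f\ge0$ and all $0<s\le s_0$,
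\[
\int\bigl((1+J_\xi(x))R_\xi f(x)\bigr)^s\,d\eta(\xi)\le M_1\norm f_1^s.
\]
\end{lemma}

\begin{proof}
Let $f^*(\xi)$ be the supremum of $f$ over the partners of $x$, or $0$ if there are none. Then $R_\xi f(x)\le f^*(\xi)R_\xi\one(x)$. By \eqref{eq:c} and Markov's inequality, $\eta(f^*>t)\le M(\norm f_1/t)^\alpha$. If $\norm f_1=0$, then $f^*=0$ almost surely. Otherwise we may assume $\norm f_1=1$, and then $\int(f^*)^{\alpha/2}\,d\eta\le1+M$. Since $3s\le\alpha/2$, H\"older's inequality with three factors and \eqref{eq:a} give the claim.
\end{proof}

\begin{lemma}\label{lem:chain}
Assume \emph{(H3)}. There is a unique stationary measure $\nu=\phi m$, and the law of $x_n$ converges to $\nu$ in total variation, exponentially fast and uniformly in $x$. For every $\eps>0$ there are $s(\eps)\in(0,s_0]$ and $C<\infty$ such that
\begin{equation}\label{eq:moments}
\E J_{0,n}^s\le Ce^{n(s\lambda+|s|\eps)},\qquad x\in X,\quad n\ge0,\quad|s|\le s(\eps).
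\end{equation}
\end{lemma}

\begin{proof}
Let $\Qop=\int L_\xi\,d\eta(\xi)$. By \eqref{eq:b}, $\int_A\Qop f\,dm\le Mm(A)^\alpha$ for every density $f$, so $\Qop$ is weakly compact on $L^1(m)$. The square of a weakly compact operator on $L^1$ is compact \cite[VI.8.13]{DS58}. Hence the closure $\mathcal K$ of $\{\Qop^2f:f\text{ a density}\}$ is compact. By (H3), the increasing open sets $\{(f,g):\norm{\Qop^n(f-g)}_1<2-1/n\}$ cover $\mathcal K^2$, so one of them contains $\mathcal K^2$. For that $n$, the operator $\Qop^{n+2}$ is a strict contraction on the functions of zero integral. As the law of $x_1$ has a density, the first assertion follows.

The function $x\mapsto\int\log J_\xi(x)\,d\eta$ is bounded. So there is $\ell$ such that $Y=\log J_{0,\ell}$ satisfies $|\E Y-\ell\lambda|\le\ell\eps/2$ for all $x$. Also $\E e^{\alpha|Y|}\le2M^\ell$. From $e^t\le1+t+t^2e^{|t|}$ we get, for small $|s|$,
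\[
\E e^{sY}\le1+s\ell\lambda+|s|\ell\eps/2+C_\ell s^2\le e^{\ell(s\lambda+|s|\eps)}.
\]
The Markov property now gives \eqref{eq:moments}.
\end{proof}

From here to the end of Section~5 we also assume (H3).

\begin{proposition}\label{prop:height}
Let $\eps>0$, $0<s\le s(\eps)$ and $p=1+s$. There is $C<\infty$ such that, for all $n$, $\psi$, $x$ and $f\ge0$,
\begin{align}
\E\norm{\Lop^n_\omega\psi}_p^p&\le Ce^{-s(\lambda-\eps)n}\norm\psi_p^p+C\norm\psi_1^p\sum_{k=0}^{n-1}e^{-s(\lambda-\eps)k},\label{eq:LY}\\
\E W_n^s&\le C\norm f_1^s\sum_{k=0}^{n-1}e^{s(\lambda+\eps)k}.\label{eq:W}
\end{align}
\end{proposition}

\begin{proof}
Take $f=|\psi|$. By duality, \eqref{eq:height} and the subadditivity of $t\mapsto t^s$,
\[
\norm{\Lop^n_\omega\psi}_p^p\le\int f_n^{1+s}\,dm=\int f(x)f_n(x_n)^s\,dm(x)
\le\int f^pJ_{0,n}^{-s}\,dm+\sum_{k=1}^n\int f\,r_k^sJ_{k,n}^{-s}\,dm.
\]
By \eqref{eq:moments}, $\E(J_{k,n}^{-s}\mid\F_k)\le Ce^{-s(\lambda-\eps)(n-k)}$. Both $x_{k-1}$ and $f_{k-1}$ are $\F_{k-1}$-measurable, and $\norm{f_{k-1}}_1=\norm f_1$. Hence Lemma~\ref{lem:onestep} gives $\E(r_k^s\mid\F_{k-1})\le M_1\norm f_1^s$, and \eqref{eq:LY} follows. The same lemma gives $\E(J_{0,k}r_k)^s\le M_1\norm f_1^s\,\E J_{0,k-1}^s$, which implies \eqref{eq:W}.
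\end{proof}

\subsection{Coupling over a block of fixed length}

A bounded set in $L^p$ is only weakly compact. The next lemma shows that this suffices, because weakly small functions are almost annihilated in norm.

\begin{lemma}\label{lem:weak}
Let $\lambda>0$ and $1<p<\infty$. If $\psi_j\to0$ weakly in $L^p(m)$, then
\[
\lim_{n\to\infty}\limsup_{j\to\infty}\E\norm{\Lop^n_\omega\psi_j}_1=0.
\]
\end{lemma}

\begin{proof}
Let $w_n=\Lop^n_\omega\one$. Define a probability measure $\pi_n$ on $X^2$ by
\[
\pi_n(B)=\E\int\frac{\Lop^n_\omega\one_{B_x}(x_n)}{w_n(x_n)}\,dm(x),\qquad B_x=\{y:(x,y)\in B\}.
\]
For bounded real $\psi$, the Cauchy--Schwarz inequality and duality give
\begin{equation}\label{eq:CS}
\E\norm{\Lop^n_\omega\psi}_1^2\le\E\int_{w_n>0}\frac{(\Lop^n_\omega\psi)^2}{w_n}\,dm=\int\psi(x)\psi(y)\,d\pi_n(x,y).
\end{equation}
The diagonal has mass $\delta_n=\E\int(J_{0,n}w_n(x_n))^{-1}dm$. The integrand is at most $1$. Moreover $m\{x:w_n(x_n)\le t\}=\int_{w_n\le t}w_n\,dm\le t$, and $J_{0,n}\to\infty$ in probability by \eqref{eq:moments}. Hence $\delta_n\to0$.

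Off the diagonal, $\pi_n\ll m\times m$. Indeed, let $B$ be a null set disjoint from the diagonal. For almost every $x$, the function $f=\one_{B_x}$ satisfies $f(x)=0$ and $\norm f_1=0$. By \eqref{eq:height} and Lemma~\ref{lem:onestep}, $f_n(x_n)=0$ almost surely, so $\pi_n(B)=0$.

Suppose first that $|\psi_j|\le K$. Then $\psi_j\otimes\psi_j\to0$ weakly-$*$ in $L^\infty(m\times m)$, and \eqref{eq:CS} gives $\limsup_j\E\norm{\Lop^n_\omega\psi_j}_1\le K\sqrt{\delta_n}$.

In general, let $\psi_j'=\psi_j\one_{|\psi_j|\le K}$. Then $\norm{\psi_j-\psi_j'}_1\le CK^{1-p}$, where $C=\sup_j\norm{\psi_j}_p^p$. Every subsequence has a further subsequence along which $\psi_j'$ converges weakly to some $\psi'$, and $\norm{\psi'}_1\le CK^{1-p}$. The bounded case applied to $\psi_j'-\psi'$ yields
\[
\limsup_j\E\norm{\Lop^n_\omega\psi_j}_1\le2K\sqrt{\delta_n}+2CK^{1-p}.
\]
Let $n\to\infty$ and then $K\to\infty$.
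\end{proof}

\begin{lemma}\label{lem:couple}
Let $\lambda>0$, $1<p<\infty$ and $K<\infty$. There are $n_1$ and $\kappa\in(0,1)$ such that
\[
\E\norm{\Lop^n_\omega(f-g)}_1\le2(1-\kappa)
\]
for all $n\ge n_1$ and all densities with $\norm f_p,\norm g_p\le K$.
\end{lemma}

\begin{proof}
The left side is non-increasing in $n$. If the claim fails, there are such densities with $\E\norm{\Lop^j_\omega(f^{(j)}-g^{(j)})}_1\to2$. Along a subsequence they converge weakly in $L^p$ to densities $f$ and $g$. Put $\psi_j=f^{(j)}-g^{(j)}-(f-g)$. For every $n$,
\[
2\le\E\norm{\Lop^n_\omega(f-g)}_1+\limsup_j\E\norm{\Lop^n_\omega\psi_j}_1.
\]
By Lemma~\ref{lem:weak}, the non-increasing sequence $\E\norm{\Lop^n_\omega(f-g)}_1$ tends to $2$. This contradicts (H3).
\end{proof}

\section{Contraction and the exponential rate}

\subsection{Annealed and quenched upper bounds}

The next argument, with its two regimes, is that of \cite[Section~4]{CL26}; compare also \cite{HM11}.

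\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $p=1+s$ with $0<s\le s(\lambda/2)$. By \eqref{eq:LY} there is $D\ge1$ such that, for all large $\ell$,
\[
\E\norm{\Lop^\ell_\omega\psi}_p^p\le\tfrac14\norm\psi_p^p+D\norm\psi_1^p.
\]
Take $n_1$ and $\kappa$ from Lemma~\ref{lem:couple} with $K=2(4D)^{1/p}$, and fix such an $\ell\ge n_1$. For $\psi\ne0$ of zero integral put
\[
V(\psi)=\norm\psi_1^p+b\norm\psi_p^p,\qquad b=\frac{\kappa}{2D}.
\]
If $\norm\psi_p^p\le4D\norm\psi_1^p$, then Lemma~\ref{lem:couple} applies to the densities $2\psi^\pm/\norm\psi_1$. Since $\norm{\Lop^\ell_\omega\psi}_1\le\norm\psi_1$, it gives $\E\norm{\Lop^\ell_\omega\psi}_1^p\le(1-\kappa)\norm\psi_1^p$. Therefore
\[
\E V(\Lop^\ell_\omega\psi)\le\Bigl(1-\frac\kappa2\Bigr)\norm\psi_1^p+\frac b4\norm\psi_p^p\le\Bigl(1-\frac\kappa2\Bigr)V(\psi).
\]
If $\norm\psi_p^p>4D\norm\psi_1^p$, then
\[
\E V(\Lop^\ell_\omega\psi)\le\norm\psi_1^p+\frac b2\norm\psi_p^p\le\Bigl(1-\frac b{2(1+b)}\Bigr)V(\psi).
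\]
By independence of the blocks, $\E V(\Lop^{k\ell}_\omega\psi)\le\rho_0^kV(\psi)$ for some $\rho_0<1$. We apply \eqref{eq:LY} to the last incomplete block and obtain \eqref{eq:annealed}.

For $r\in(0,1)$, partition $X$ into at most $Cr^{-d}$ Borel sets $X_i$ of diameter at most $r$. Replacing $\psi$ by its averages over these sets shows that
\[
D_n\le r+\sum_i\norm{\Lop^n_\omega(\one_{X_i}-m(X_i))}_1,
\qquad\text{so}\qquad\E D_n\le r+Cr^{-d}\rho^{n/p}.
\]
Optimizing in $r$ gives $\E D_n^q\le\E D_n\le Ce^{-c_1n}$ with $c_1>0$. Thus \eqref{eq:quenched} holds with $c=c_1/(2q)$ and $Z=\sum_ne^{cn}D_n$.
\end{proof}

The last step works equally for H\"older norms and, on an interval, for the bounded variation norm.

\subsection{Lower bounds}

\begin{proposition}\label{prop:lower}
Let $\eps>0$ and $s=s(\eps)$. There is $C<\infty$ such that, for all $n$ and all non-zero $\psi\in L^1(m)$,
\[
\E\Bigl(1-\frac{\norm{\Lop^n_\omega\psi}_1}{\norm\psi_1}\Bigr)\le C\,m(\psi\ne0)^s\sum_{k=0}^{n-1}e^{s(\lambda+\eps)k}.
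\]
\end{proposition}

\begin{proof}
Use \eqref{eq:height} with $f=|\psi|$. The preimages of $x_n$ other than $x$ contribute at most $W_n/J_{0,n}$ in absolute value to $\Lop^n_\omega\psi(x_n)$. Hence
\[
\norm{\Lop^n_\omega\psi}_1=\int_{f>0}f(x)\frac{|\Lop^n_\omega\psi(x_n)|}{f_n(x_n)}\,dm
\ge\int_{f>0}f\,\frac{f-W_n}{f+W_n}\,dm
\ge\norm f_1-2\int f^{1-s}W_n^s\,dm.
\]
Now apply \eqref{eq:W} and the bound $\int f^{1-s}dm\le\norm f_1^{1-s}m(f>0)^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) and of the first claim in (ii)]
For small $r$, choose $\psi_r$ of zero integral, supported in a ball of radius $r$, with $\norm{\psi_r}_{\rm Lip}\le1$ and $\norm{\psi_r}_1\ge c_2r^{d+1}$. Proposition~\ref{prop:lower} and Markov's inequality give
\[
\Pp\bigl(D_n<\tfrac12c_2r^{d+1}\bigr)\le Cr^s\sum_{k=0}^{n-1}e^{s(\lambda+\eps)k}.
\]
If $\lambda<0$, take $\eps=|\lambda|/2$. Letting $n\to\infty$ and then $r\to0$ proves (iii). If $\lambda=0$, take $r=e^{-2\eps n}$. The right side is then summable in $n$, so $\liminf n^{-1}\log D_n\ge-2(d+1)\eps$ almost surely. Here $\eps$ is arbitrary.
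\end{proof}

\section{The critical case}

In this section $\lambda=0$ and $\log J$ is not a coboundary. We write $\bar\Pp=\Pp\times\nu$, $X_0=\{\phi>0\}$ and $\phi_n=\Lop^n_\omega\phi$. Since $\E\phi_n=\phi$, almost surely $\phi_nm\ll\nu$.

By Lemma~\ref{lem:chain}, the series $\chi(x)=\sum_{n\ge0}\E\log J_{\omega_{n+1}}(x_n)$ converges uniformly. Under $\bar\Pp$, the process $\log J_{0,n}+\chi(x_n)-\chi(x)$ is a martingale with stationary, ergodic, square integrable increments. Their variance is positive because $\log J$ is not a coboundary. Such a martingale converges to a non-degenerate Brownian motion under diffusive scaling \cite[Theorem~23.1]{Bi68}. We need two consequences:
\begin{gather}
\bar\Pp\Bigl(\max_{n\le N}\log J_{0,n}\ge N^{1/3}\Bigr)\longrightarrow1\qquad(N\to\infty),\label{eq:max}\\
\liminf_{\ell\to\infty}\ \inf_x\Pp(J_{0,\ell}\ge\Lambda)\ge\tfrac12\qquad\text{for every }\Lambda>0.\label{eq:half}
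\end{gather}
To get \eqref{eq:half}, write $J_{0,\ell}=J_{0,k}J_{k,\ell}$ with $k$ large and fixed. Uniformly in $x$, the variable $\log J_{0,k}$ is tight and the law of $x_k$ is close to $\nu$.

\subsection{The starting time is forgotten}

For $j\le n$, let $\phi_{j,n}=L_{\omega_n}\cdots L_{\omega_{j+1}}\phi$.

\begin{lemma}\label{lem:entropy}
For every $j$, almost surely $\norm{\phi_{j,n}-\phi_{j+1,n}}_1\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We may take $j=0$. Let $\mathcal H_n=\E\int\phi_n\log\phi_n\,dm\ge0$. By Jensen's inequality, $\mathcal H_n\le s^{-1}\log\E\norm{\phi_n}_{1+s}^{1+s}$. So \eqref{eq:LY} gives $\limsup\mathcal H_n/n\le\eps$ for every $\eps>0$.

Averaging $\phi_{0,n}$ over $\omega_1$ gives $\phi_{1,n}$, which has the law of $\phi_{n-1}$. Together with Pinsker's inequality this yields
\[
\mathcal H_n-\mathcal H_{n-1}=\E\int\phi_{0,n}\log\frac{\phi_{0,n}}{\phi_{1,n}}\,dm\ge\frac12\,\E\norm{\phi_{0,n}-\phi_{1,n}}_1^2.
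\]
The norm on the right is non-increasing in $n$. As $\mathcal H_n=o(n)$, its limit is zero.
\end{proof}

\subsection{Orbits leave small sets}

Put $a=s_0/24$. For integrable $u\ge0$ define
\[
\Theta(u)=\int_0^\infty m(u>t)^{1+a}\,dt.
\]
Then $\Theta(u)\le\norm u_1$ and $|\Theta(u)-\Theta(v)|\le2\norm{u-v}_1$. Jensen's inequality on $[0,t]$ gives
\begin{equation}\label{eq:Theta}
\Theta(u)\ge t^{-a}\Bigl(\int_{u\le t}u\,dm\Bigr)^{1+a},\qquad t>0.
\end{equation}
Moreover, $\Theta$ is an infimum of linear functionals:
\begin{equation}\label{eq:concave}
\Theta(u)=\inf_U\int(1+a)U^au\,dm,
\end{equation}
where $U$ runs over the functions on $(X,m)$ that are uniformly distributed on $[0,1]$. Indeed, $\int_B(1+a)U^a\,dm\ge m(B)^{1+a}$ for every $B$. Equality holds for all the sets $B=\{u>t\}$ when $U$ is ordered oppositely to $u$, and such a $U$ exists because $m$ has no atoms.

\begin{lemma}\label{lem:growth}
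There are $\ell\ge1$ and $c_0>0$ such that $\E\Theta(\Lop^\ell_\omega u)\ge2\Theta(u)$ whenever $m(u>0)\le c_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:concave}, $\Theta(\Lop^\ell_\omega u)\ge\int_0^\infty\Theta(\Lop^\ell_\omega\one_{u>t})\,dt$. So it is enough to treat $u=\one_B$ with $m(B)\le c_0$.

Choose $\Lambda$ with $(\Lambda/2)^a\ge32$. By \eqref{eq:half}, choose $\ell$ with $\Pp(J_{0,\ell}\ge\Lambda)\ge1/3$ for all $x$. By \eqref{eq:W} with $f=\one_B$, choose $c_0$ so that $\Pp(W_\ell>1)\le1/12$ for all $x$. Let $v=\Lop^\ell_\omega\one_B$ and $t=2/\Lambda$. Then \eqref{eq:height} gives
\[
\E\int_{v\le t}v\,dm=\int_B\Pp(v(x_\ell)\le t)\,dm(x)\ge\frac{m(B)}4.
\]
By \eqref{eq:Theta} and Jensen's inequality, $\E\Theta(v)\ge32(m(B)/4)^{1+a}\ge2m(B)^{1+a}$.
\end{proof}

\begin{proposition}\label{prop:trap}
There is $c_*>0$ with the following property. Let $S_n=S_n(\omega_1,\dots,\omega_n)$ be measurable random subsets of $X$ with $\nu(S_n)\le c_*$ almost surely. Then, $\bar\Pp$-almost surely, $x_n\notin S_n$ for infinitely many $n$.
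\end{proposition}

\begin{proof}
Choose $c_*$ so that $\nu(S)\le c_*$ implies $m(S\cap X_0)\le c_0$. Suppose that, for some $n_0$, the event $\mathcal S=\{x_n\in S_n\text{ for all }n\ge n_0\}$ has positive probability. Define
\[
u_{n_0}=\one_{S_{n_0}}\phi_{n_0},\qquad u_{n+1}=\one_{S_{n+1}}L_{\omega_{n+1}}u_n,\qquad\theta_n=\E\Theta(u_n).
\]
Thus $u_n\le\phi_n$ describes the orbits that have stayed in the sets $S_k$ up to time $n$. It is $\F_n$-measurable, and $u_{n+\ell}\le\Lop^\ell_{\sigma^n\omega}u_n$. Lemma~\ref{lem:growth} and the Lipschitz property of $\Theta$ give
\[
\theta_{n+\ell}\ge2\theta_n-2\bigl(\E\norm{u_n}_1-\E\norm{u_{n+\ell}}_1\bigr).
\]
We sum over $n_0\le n\le N$ and use $\theta_n\le1$. This shows that $\sum_{n=n_0}^N\theta_n\le3\ell$ for every $N$.

We now show that the sum is unbounded. Call $n$ a \emph{record} if $J_{k,n}\ge1$ for all $0\le k\le n$. By \eqref{eq:a}, the first $N$ increments of $\log J_{0,n}$ are all at most $N^{1/12}$ with probability tending to one. So by \eqref{eq:max} there are at least $N^{1/4}$ records in $[1,N]$, with probability tending to one. At each of them, \eqref{eq:height} with $f=\phi$ gives
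\[
\phi_n(x_n)\le\phi(x)+\sum_{k=1}^Nr_k.
\]
By Lemma~\ref{lem:onestep}, the right side has $s_0$-th moment $O(N)$. It is therefore at most $t=N^{2/s_0}$ with probability tending to one.

Put $q_n=\bar\Pp(\mathcal S\cap\{\phi_n(x_n)\le t\})$. We have shown that $\sum_{n=n_0}^Nq_n\ge\frac12\bar\Pp(\mathcal S)N^{1/4}$ for large $N$. Also $\E\int_{u_n\le t}u_n\,dm\ge q_n$. By \eqref{eq:Theta} and Jensen's inequality, for large $N$,
\[
\sum_{n=n_0}^N\theta_n\ge t^{-a}\sum_{n=n_0}^Nq_n^{1+a}\ge(tN)^{-a}\Bigl(\sum_{n=n_0}^Nq_n\Bigr)^{1+a}\ge\tfrac12\bar\Pp(\mathcal S)N^{1/8}.
\]
Here we used $(tN)^a\le N^{3a/s_0}=N^{1/8}$. This is a contradiction.
\end{proof}

\subsection{Triviality of the tail}

Let $\mathcal B$ be the Borel $\sigma$-algebra and let $\Tail_\omega=\bigcap_n(T^n_\omega)^{-1}\mathcal B$. For $g\in L^1(\nu)$, the quotient $\Lop^n_\omega(g\phi)(x_n)/\phi_n(x_n)$ is the conditional expectation of $g$ given $(T^n_\omega)^{-1}\mathcal B$. As in \cite{Lin71}, the reverse martingale theorem gives
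\begin{equation}\label{eq:Lin}
\lim_n\norm{\Lop^n_\omega(g\phi)}_1=\norm{\nu(g\mid\Tail_\omega)}_{L^1(\nu)}.
\end{equation}
Fix bounded Borel functions $g_i$ that are dense in $L^1(\nu)$, and put
\[
\tau(\omega,x)=\Bigl(\limsup_k\frac{\Lop^k_\omega(g_i\phi)(x_k)}{\phi_k(x_k)}\Bigr)_{i\ge1}\in\mathbb R^{\mathbb N},
\]
where undefined quotients are read as $0$. For almost every $\omega$, the map $\tau(\omega,\cdot)$ generates $\Tail_\omega$ modulo $\nu$. Evaluating the same quotients along the orbit that starts from $z$ at time $n$ defines Borel maps $\tau_n(\omega,z)$. They satisfy $\tau_0=\tau$ and $\tau_n(\omega,z)=\tau_{n+1}(\omega,T_{\omega_{n+1}}z)$.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
\emph{Step 1: the tail is finite.}
Let $B\subset\mathbb R^{\mathbb N}$ be open. Put $A_n(\omega)=\{z:\tau_n(\omega,z)\in B\}$ if $\nu(\tau(\omega,\cdot)\in B)\le c_*/2$, and $A_n(\omega)=\emptyset$ otherwise. For all $k>n$,
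\[
\nu(A_n)-\nu(A_{n+1})=\int_{A_k}(\phi_{n,k}-\phi_{n+1,k})\,dm.
\]
By Lemma~\ref{lem:entropy}, $\nu(A_n)=\nu(A_0)\le c_*/2$ almost surely. Let $p_n(z)=\Pp(z\in A_n\mid\F_n)$ and $S_n=\{p_n>1/2\}$. Then $\nu(S_n)\le c_*$.

By L\'evy's zero-one law, $p_n(x_n)=\Pp(x\in A_0\mid\F_n)\to\one_{A_0}(x)$. So almost every orbit starting in $A_0$ eventually stays in the sets $S_n$. Proposition~\ref{prop:trap} gives $\nu(A_0)=0$ almost surely. Now let $B$ run over a countable base. Almost surely, the law of $\tau(\omega,\cdot)$ gives each basic set either measure zero or measure greater than $c_*/2$. Its support is therefore finite.

\emph{Step 2: a pseudometric.}
Write $x\sim_\omega y$ if $\tau(\omega,x)=\tau(\omega,y)$. By Step~1, this event has positive $\Pp\times\nu\times\nu$-probability. We have $T_{\omega_1}^{-1}\Tail_{\sigma\omega}\subset\Tail_\omega$, the map $\tau_1(\omega,\cdot)$ is $\Tail_{\sigma\omega}$-measurable, and $(T_{\omega_1})_*\nu\ll\nu$. Hence, almost surely, $x\sim_\omega y$ if and only if $x_1\sim_{\sigma\omega}y_1$.

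Let $H(x,y)=\Pp(x\sim_\omega y)$, so that $1-H$ is a pseudometric on $X$. For $\nu\times\nu$-almost every $(x,y)$, almost surely
\begin{equation}\label{eq:H}
H(x_n,y_n)=\Pp(x\sim_\omega y\mid\F_n)\longrightarrow\one_{\{x\sim_\omega y\}}.
\end{equation}

\emph{Step 3: the pseudometric has countably many classes.}
Fix $y$ such that $H(x_n,y_n)\to1$ with positive $\bar\Pp$-probability. Apply Proposition~\ref{prop:trap} to the balls of radius $1/j$ around $y_n$ in this pseudometric. It shows that some ball $Y_j$ of radius $1/j$ has $\nu(Y_j)>c_*$. A weak-$*$ limit point $u$ of $\one_{Y_j}$ in $L^\infty(\nu)$ is non-zero and satisfies $\iint(1-H)\,u\otimes u\,d\nu\,d\nu=0$. So the equivalence relation $\{H=1\}$ has a class of positive measure.

Let $Y$ be the union of all classes of positive measure. For almost every pair with $H(x,y)=1$, \eqref{eq:H} gives $H(x_1,y_1)=1$ almost surely. Since $(T_{\omega_1})_*\nu\ll\nu$, it follows that $x_1\in Y$ almost surely for almost every $x\in Y$. As $\nu$ is ergodic, $\nu(Y)=1$.

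\emph{Step 4: the tail is trivial.}
The function $H$ is constant on the product of two classes of positive measure. This constant is positive. Otherwise the two classes would almost surely lie in different atoms of $\Tail_\omega$, and the restrictions of $\nu$ to them would stay mutually singular, contrary to (H3).

Under $\Pp\times\nu\times\nu$, each of $x_n$ and $y_n$ has law $\nu$, and finitely many classes carry almost all of $\nu$. So the probability that $H(x_n,y_n)<\delta$ tends to zero with $\delta$, uniformly in $n$. By \eqref{eq:H}, $x\sim_\omega y$ almost surely. Thus $\Tail_\omega$ is trivial modulo $\nu$.

\emph{Step 5: arbitrary densities.}
Let $\psi\in L^1(m)$ have zero integral, and put $e_k=\int_{X\setminus X_0}|\Lop^k_\omega\psi|\,dm$. Then $\Lop^k_\omega\psi$ is within $2e_k$ of a function of zero integral supported in $X_0$. By \eqref{eq:Lin} for $\sigma^k\omega$, we get $\lim_n\norm{\Lop^n_\omega\psi}_1\le2e_k$. By Lemma~\ref{lem:chain}, $\E e_k\to0$. Hence the limit vanishes almost surely, and by separability it does so for all such $\psi$ at once.
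\end{proof}

\section{Sample measures and the central limit theorem}

We now work on $\Omega^{\mathbb Z}$ and write $F(\omega,x)=(\sigma\omega,T_{\omega_1}x)$. Let $\nu=\phi m$ be an ergodic stationary measure. The functions $h^{(n)}_\omega=\Lop^n_{\sigma^{-n}\omega}\phi$ form a non-negative martingale under $\Pp\times m$. So $\mu_\omega$ exists and depends only on $(\omega_j)_{j\le0}$. For each bounded Borel $g$,
\[
\int gh^{(n)}_\omega\,dm=\E(\mu_\omega(g)\mid\omega_{-n+1},\dots,\omega_0)\longrightarrow\mu_\omega(g)\qquad\text{almost surely.}
\]
It follows that $\E\mu_\omega=\nu$ and $(T_{\omega_1})_*\mu_\omega=\mu_{\sigma\omega}$.

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Write $\lambda=\lambda(\nu)$ and suppose $\lambda>0$. It is enough to show that the martingale is uniformly integrable. Since
\[
\E\int_{h^{(n)}_\omega>t}h^{(n)}_\omega\,dm=(\Pp\times\nu)\bigl(\Lop^n_\omega\phi(x_n)>t\bigr),
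\]
we must show that $\Lop^n_\omega\phi(x_n)$ is tight. By \eqref{eq:height},
\[
\Lop^n_\omega\phi(x_n)\le\max_{0\le k\le n}\frac{e^{\lambda(n-k)/2}}{J_{k,n}}\cdot\Bigl(\phi(x)+\sum_{k=1}^ne^{-\lambda(n-k)/2}r_k\Bigr).
\]
The sequence $\log J_{k-1,k}$ is stationary and ergodic with mean $\lambda$. The ergodic theorem for its time reversal shows that the first factor is tight. The second factor has bounded $s_0$-th moment by Lemma~\ref{lem:onestep}.

For the converse, let $h_\omega m$ be the absolutely continuous part of $\mu_\omega$, and suppose that $h$ is not almost everywhere zero. Nonsingularity gives $L_{\omega_1}h_\omega\le h_{\sigma\omega}$. Equality holds, since both sides have the same expected integral. Then $\E h_\omega\le\phi$ is stationary, so $\E h_\omega=b\phi$ for some $b>0$. The finite measure $d\mu=h_\omega\,dm\,d\Pp$ is $F$-invariant, $\int\log J_{\omega_1}\,d\mu=b\lambda$, and
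\[
\Delta:=\log h\circ F-\log h+\log J_{\omega_1}\ge0\qquad\mu\text{-almost everywhere}.
\]
The function $\log h\circ F-\log h$ has integrable negative part. Its Birkhoff averages tend to zero in measure, so its integral is zero. Hence $b\lambda=\int\Delta\,d\mu\ge0$.

If $\lambda=0$, then $\Delta=0$, so $\Lop^n_\omega h_\omega(x_n)=h_\omega(x)/J_{0,n}$ for all $n$, $\mu$-almost everywhere. Fix a typical past and write $h_\omega=u+v$, with $u,v\ge0$ non-zero and $uv=0$. For almost every future, $\Lop^n_\omega v(x_n)=0$ for almost every $x$ with $u(x)>0$. Thus $\Lop^n_\omega u$ and $\Lop^n_\omega v$ are mutually singular for all $n$, and (H3) fails.
\end{proof}

Since \eqref{eq:annealed} requires no smoothness, neither does the central limit theorem.

\begin{theorem}\label{thm:clt}
Assume \emph{(H1)--(H3)} and $\lambda>0$. For every bounded Borel $g:X\to\mathbb R$ there is $\Sigma^2\ge0$ such that, for almost every $\omega$, the law of
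\[
n^{-1/2}\sum_{j=0}^{n-1}\bigl(g\circ T^j_\omega-\mu_{\sigma^j\omega}(g)\bigr)
\]
under $\mu_\omega$ converges to $N(0,\Sigma^2)$.
\end{theorem}

\begin{proof}
We use Gordin's martingale decomposition. By \eqref{eq:LY} and Fatou's lemma, $\E\norm{h_\omega}_p^p<\infty$ for $p$ close to $1$. By loss of memory, a bounded $F$-invariant function is $\mu_\omega$-almost everywhere constant on almost every fibre. So $\mu$ is ergodic.

Let $P$ be the transfer operator of $(F,\mu)$ and let $\varphi_\omega=g-\mu_\omega(g)$. The function $\varphi_\omega h_\omega$ has zero integral and depends only on the past. By \eqref{eq:annealed}, $\norm{P^n\varphi}_{L^1(\mu)}=\E\norm{\Lop^n_\omega(\varphi_\omega h_\omega)}_1$ decays exponentially. Since $|P^n\varphi|\le2\sup|g|$, the series $\vartheta=\sum_{n\ge1}P^n\varphi$ converges in $L^2(\mu)$.

Put $\zeta=\varphi+\vartheta-\vartheta\circ F$ and $\Sigma^2=\int\zeta^2d\mu$. Then $P\zeta=0$, so for almost every $\omega$ the $\zeta\circ F^j$ are reverse martingale differences under $\mu_\omega$. The ergodic theorem for $F$ gives $n^{-1}\sum_{j<n}\zeta^2\circ F^j\to\Sigma^2$ and $n^{-1/2}\vartheta\circ F^n\to0$ almost surely. The ergodic theorem for $\sigma$, applied to $\mu_\omega(\zeta^2\one_{|\zeta|>K})$ with $K$ large, gives $n^{-1/2}\max_{j<n}|\zeta\circ F^j|\to0$ in $L^2(\mu_\omega)$. By \cite{Mc74}, a martingale difference array is asymptotically $N(0,\Sigma^2)$ if its maximum tends to zero in $L^2$ and its sum of squares tends to $\Sigma^2$ in probability.
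\end{proof}

\section{Applications to interval maps and smooth maps}

Two observations help to verify (H3). First, call an open set $O\subset X^2$ \emph{merging} if, whenever $(A\times B)\cap O$ has positive measure, $\int\min(L_\xi\one_A,L_\xi\one_B)\,dm>0$ with positive probability. By Fubini's theorem, (H3) holds if for almost every $(x,y)$ the pair $(x_n,y_n)$ enters a merging set $O$ with positive probability.

Second, let $\nu=\phi m$ be stationary, and suppose that each $T_\xi$ is injective on the regular points of $\{\phi>0\}$. Then $L_\xi\phi(T_\xi x)=\phi(x)/J_\xi(x)$ at those points, so
\begin{equation}\label{eq:inj}
\lambda(\nu)=-\iint L_\xi\phi\,\log\frac{L_\xi\phi}{\phi}\,dm\,d\eta(\xi).
\end{equation}
Hence $\lambda(\nu)<0$ unless $L_\xi\phi=\phi$ for almost every $\xi$.

\subsection{Interval maps with additive noise}

Let $X$ be a compact interval and let $\eps>0$. Let $\eta$ have a bounded density on $(-\eps,\eps)$ that is positive almost everywhere. Let $G:X+[-\eps,\eps]\to X$ be Lipschitz, with finitely many strictly monotone branches whose inverses are $\gamma_1,\dots,\gamma_k$. Put
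\[
T_\xi(x)=G(x+\xi).
\]
This is the usual model $u\mapsto G(u)+\xi$, observed just before the noise is added. We assume that the differences $\gamma_j-\gamma_i$, $i\ne j$, have finitely many monotone pieces and that, for some $\beta>0$,
\begin{equation}\label{eq:twist}
|G'|^{-\beta}\text{ and all }|\gamma_j'-\gamma_i'|^{-\beta}\text{ are integrable on their domains.}
\end{equation}
For a unimodal map only the condition on $G'$ matters, since $\gamma_1$ and $\gamma_2$ move in opposite directions. Every non-constant polynomial satisfies the assumptions. Indeed, $\gamma_j-\gamma_i$ is then algebraic, and it is nowhere locally constant because a polynomial has no period.

We call the chain \emph{mixing} if the law of $x_n$ converges weakly to a limit $\nu$ that does not depend on $x$.

\begin{theorem}\label{thm:interval}
This system satisfies \emph{(H1)} and \emph{(H2)}. The estimates \eqref{eq:annealed} and \eqref{eq:quenched} hold if and only if the chain is mixing and $\lambda(\nu)>0$. If $G$ is $C^1$, then $D_n\to0$ almost surely if and only if the chain is mixing and $\lambda(\nu)\ge0$.
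\end{theorem}

\begin{proof}
\emph{Step 1: non-degeneracy.}
Let $J_\xi(x)=|G'(x+\xi)|$ where the derivative exists, and $0$ elsewhere. Then (H1) holds. The $\gamma_i$ are absolutely continuous, since $G'\ne0$ almost everywhere. If $\gamma$ is one of the functions $G$ and $\gamma_j-\gamma_i$, then splitting according to whether $|\gamma'|<t$ gives $|\gamma^{-1}A|\le Ct^\beta+C|A|/t$. Hence
\[
|\gamma^{-1}A|\le C|A|^{\beta/(1+\beta)}.
\]
With $\gamma=G$ this is \eqref{eq:b}. If $x$ has a partner in $A$, then $T_\xi x\in(\gamma_j-\gamma_i)^{-1}(A-x)$ for some $i\ne j$, which gives \eqref{eq:c}. Finally, $R_\xi\one(x)\le w(T_\xi x)$ almost surely, where $w=\sum_i|\gamma_i'|$ is integrable. So \eqref{eq:b} gives a polynomial tail for $R_\xi\one(x)$, and \eqref{eq:a} holds for small $\alpha$.

By Theorem~\ref{thm:main} and Lemma~\ref{lem:chain}, the stated conditions are necessary. Assume now that the chain is mixing and $\lambda(\nu)\ge0$.

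\emph{Step 2: a turning point.}
Let $S$ be the support of $\nu$. For $x\in S$, the support of the law of $x_n$ is a subinterval of $S$. So mixing implies that $S$ is an interval. Suppose $G$ were monotone on $S+[-\eps,\eps]$. Then \eqref{eq:inj} would give $G(S+\xi)=S$ for almost every $\xi$, which is impossible for an injective map. Thus $G$ has a turning point in the interior of $S+[-\eps,\eps]$. If $G$ is $C^1$, it follows that $\log J$ is essentially unbounded, and so is not a coboundary. It remains to prove (H3).

\emph{Step 3: a merging set.}
Let $O$ consist of the pairs $(x,y)=(\gamma_i(z)-\xi,\gamma_j(z)-\xi)$ in $X^2$, where $i\ne j$, $|\xi|<\eps$, and $z$ is interior to a monotone piece of $\gamma_j-\gamma_i$. In the coordinates $(y-x,x)$ this parametrization reads $((\gamma_j-\gamma_i)(z),\gamma_i(z)-\xi)$. It is a local homeomorphism and sends null sets to null sets. Hence $O$ is open and merging.

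Let $E$ be the finite set consisting of $0$ and the values of the $\gamma_j-\gamma_i$ at the ends of their monotone pieces. For $x\ne y$, only finitely many $\xi\in(-\eps,\eps)$ solve $T_\xi x=T_\xi y$. There is no solution if $(x,y)\notin O$ and $y-x\notin E$.

\emph{Step 4: reaching $O$.}
By nonsingularity, almost every pair $(x,y)$ almost surely satisfies $y_n-x_n\notin E$ for all $n$. Suppose that such a pair enters $O$ with probability zero. By continuity, it enters $O$ for no choice of the noise. Let $U_n=\{\omega\in(-\eps,\eps)^n:x_n\ne y_n\}$, an open set of full measure.

We claim that $U_n$ is connected. The fibres of $U_{n+1}$ over $U_n$ are non-empty, and over a dense set they are all of $(-\eps,\eps)$. Comparison with a nearby full fibre shows that a locally constant function on $U_{n+1}$ is constant on every fibre. It then descends to a locally constant function on $U_n$, and the claim follows by induction.

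So the sign of $x_n-y_n$ is not random, and $\E|x_n-y_n|=|\E x_n-\E y_n|\to0$. The law of $x_n+\omega_{n+1}$ converges to $\nu*\eta$, whose support is $S+[-\eps,\eps]$. By Step~2, for large $n$ the points $x_n+\omega_{n+1}$ and $y_n+\omega_{n+1}$ lie in a common increasing branch with positive probability. They also lie in a common decreasing branch with positive probability. The sign of $x_{n+1}-y_{n+1}$ is then random, a contradiction.
\end{proof}

In particular, the theorem covers the quadratic family at every parameter and every noise amplitude that leave an interval invariant.

\subsection{Smooth maps in any dimension}

Let $X$ have no boundary. The last condition in the next lemma is a weak form of the two-point hypothesis in \cite{LY88}.

\begin{lemma}\label{lem:smooth}
Let the $T_\xi$ be $C^2$ maps with uniformly bounded $C^2$ norms. Suppose that, for some $C,\beta,K>0$ and all $x\ne y$, $A$, $t$ and $r$,
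\[
\eta(T_\xi x\in A)\le Cm(A),\qquad\eta(J_\xi(x)<t)\le Ct^\beta,\qquad\eta\bigl(\dist(T_\xi x,T_\xi y)<r\bigr)\le\frac{Cr^d}{\dist(x,y)^K}.
\]
Then \emph{(H2)} holds.
\end{lemma}

\begin{proof}
By Taylor's formula there is $c>0$ such that $x$ has no partner within distance $ct$ when $J_\xi(x)\ge t$ and $t\le1$. Let $A\subset\{y:\dist(x,y)>ct\}$ be open. Since $T_\xi$ is a local diffeomorphism at each partner,
\[
R_\xi\one_A(x)\le C\liminf_{r\to0}r^{-d}\,m\{y\in A:\dist(T_\xi x,T_\xi y)<r\}.
\]
Fatou's lemma gives $\int R_\xi\one_A(x)\,d\eta\le Ct^{-K}m(A)$. By outer regularity, this extends to Borel subsets of the same region. As $J$ is bounded, we obtain for every Borel $A\subset X$ and $u\ge1$
\[
\eta(x\text{ has a partner in }A)\le Ct^\beta+Ct^{-K}m(A),\qquad\eta(R_\xi\one(x)>u)\le Ct^\beta+Ct^{-K}/u.
\]
Optimizing in $t$ gives \eqref{eq:c} and \eqref{eq:a}.
\end{proof}

Embed $X$ in $\mathbb R^N$ and let $\Pi$ be the nearest point projection from a tubular neighbourhood. Given any $C^2$ map $G:X\to X$, put
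\[
T_\xi(x)=\Pi\bigl(G(x)+Bx+b\bigr),
\]
where $\xi=(B,b)$ is uniform in a small open ball around $0$ in $\mathbb R^{N\times N}\times\mathbb R^N$.

\begin{theorem}\label{thm:smooth}
This system satisfies \emph{(H1)} and \emph{(H2)}, so Theorem~\ref{thm:sample} applies to every ergodic stationary measure. Suppose that $G$ is topologically mixing, and let $\nu$ be stationary. Then $D_n\to0$ almost surely if and only if $\lambda(\nu)\ge0$, and \eqref{eq:annealed} and \eqref{eq:quenched} hold if and only if $\lambda(\nu)>0$.
\end{theorem}

\begin{proof}
The vector $Bx+b$ has a bounded density, and the pair $(Bx+b,By+b)$ has a density at most $C|x-y|^{-N}$. Since $\Pi$ is a submersion, the first and third conditions of Lemma~\ref{lem:smooth} follow. The pair $(Bx+b,B)$ has a bounded density. For fixed $Bx+b$, the map
\[
B\longmapsto DT_\xi(x)=D\Pi\circ(DG(x)+B|_{T_xX})
\]
is affine and uniformly surjective. This gives the second condition with $\beta=1/d$. It also shows that, given $x$ and $T_\xi x$, the law of $J_\xi(x)$ has no atoms. In particular, $\log J$ is not a coboundary.

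It remains to prove (H3) when $G$ is topologically mixing and $\lambda(\nu)\ge0$. If every $T_\xi$ were injective on its regular points, \eqref{eq:inj} would give $J_\xi(x)=\phi(x)/\phi(T_\xi x)$, which we have just excluded. So some $T_{\xi_0}$ sends two distinct regular points to the same point $z_0$. Near $(\xi_0,z_0)$, the two inverse branches define a map $(\xi,z)\mapsto(x,y)$. It is a submersion, because $\xi\mapsto(T_\xi x,T_\xi y)$ is one whenever $x\ne y$. Its image $O$ is therefore open and merging.

For any $x\ne y$, the possible values of $(x_1,y_1)$ form an open set. By topological mixing, an iterate of $G\times G$ sends a point of this set into $O$. Since $T_0=G$, continuity shows that $(x_n,y_n)$ enters $O$ with positive probability.
\end{proof}

For example, let $G$ be the product of the doubling map and a hyperbolic automorphism of $\mathbb T^2$. This map contracts one direction, and it does not lose memory because it has an invertible factor. Its Jacobian equals $2$, so all sufficiently small random perturbations of the above form lose memory exponentially.

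\end{document}
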